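\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theo}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{lem}[defin]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[defin]{Remark}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\F{{\mathbf F}}
\def\mA{\mathcal{A}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\lcm}{lcm}

\title{A short proof of Philip's theorem on the semi-stability degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $d(A)$ be the least degree of an extension over which an abelian variety $A$ over a number field becomes semi-stable. Philip proved that the lowest common multiple of these degrees, for the principally polarised varieties of dimension $g$ over a given number field, is attained by a single such variety over a finite extension. We reprove this by specialising one rational function on a curve. Eisenstein's criterion and the inverse function theorem in one variable replace Hilbert's irreducibility theorem and the $p$-adic coverings of the original proof. The method also recovers the sharpness of the Minkowski bound.
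\end{abstract}

\section{Introduction}

By a theorem of Grothendieck (\cite{sga} exposé IX), every abelian variety over a number field becomes semi-stable over some finite extension. The following invariants, taken from \cite{Ph1}, measure how large this extension has to be.

\begin{defin}
If $A$ is an abelian variety over a number field $K$, let $d(A)$ be the least degree of an extension $L/K$ such that $A_L$ is semi-stable at every finite place. For $g\geq 1$, let $d_g(K)$ be the lowest common multiple of the integers $d(B)$, where $B$ runs through the principally polarised abelian varieties of dimension $g$ over $K$. Let $d_g$ be the supremum of $d$ on abelian varieties of dimension $g$ over arbitrary number fields.
\end{defin}

Our purpose is to give a simple proof of the main theorem of \cite{Ph1}.

\begin{theo}[Philip]\label{main}
Let $K$ be a number field and $g\geq 1$. Over some finite extension $L$ of $K$ there exists a principally polarised abelian variety $A$ of dimension $g$ with
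$$d(A)=d_g(K).$$
\end{theo}

Philip first expresses $d(A)$ in terms of the finite monodromy groups of $A$. The difficulty is then to gather in one abelian variety the local behaviour of several others. For this he studies the Galois closure of a finite étale cover and all its subcovers, and partitions the $p$-adic points of the base of an abelian scheme into open sets of constant finite monodromy. He then applies Noether normalisation to a moduli space and invokes Ekedahl's version \cite{Ek} of Hilbert's irreducibility theorem. The bound of Silverberg and Zarhin \cite{SZ} is used along the way.

We keep Philip's formula for $d(A)$, which we reprove, and his choice of moduli space. None of the other ingredients just listed is needed. Our argument also applies to varieties defined over different number fields, which leads to the following complement. Recall that the Minkowski bound is
$$M(2g)=\prod_p p^{r(g,p)},\qquad r(g,p)=\sum_{i\geq 0}\Big\lfloor\frac{2g}{p^i(p-1)}\Big\rfloor .$$

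\begin{cor}\label{maincor}
Let $K$ be a number field and $g\geq 1$. The values of $d$ on principally polarised abelian varieties of dimension $g$ over finite extensions of $K$ are exactly the divisors of $M(2g)$. Moreover $d_g=M(2g)$.
\end{cor}

This contains Corollary 1.3 of \cite{Ph1}, where the value $M(2g)/2^{g-1}$ is reached. The optimal bound was obtained later by Philip \cite{Ph3}, through a study of Fontaine's $\varphi$-modules; see \cite{Ph4} for a survey of the subject.

Here is the idea of the proof. The varieties to be combined give points $b_1,\dots,b_n$ of a moduli space. Draw a curve through them and through one more rational point $b_0$, and take a function $f$ on this curve with simple zeros at $b_1,\dots,b_n$ and no pole except $b_0$. Consider the fibre
$$f=m/q,$$
where $m$ is a highly divisible integer and $q$ is a large prime. At the places which matter $m/q$ is small, so the fibre has a local point close to each $b_i$. At $q$, the single pole of $f$ makes the equation of the fibre an Eisenstein polynomial. All these local points therefore come from one closed point, and the abelian variety at that point is the one we want.

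Section 2 contains what we need about $d(A)$. Section 3 carries out the specialisation. Section 4 deduces Theorem \ref{main} and then, with some further input, Corollary \ref{maincor}.

The individual devices are classical. Reduction to a curve is used by Moret-Bailly \cite{MB} for much stronger approximation theorems, which we do not use. Lemma \ref{eis} is an elementary case of the principle that branch points govern ramification in specialisations (see for instance \cite{Le}). The schemes of isomorphisms in Theorem \ref{spec} are a form of the twisting lemma (see \cite{DL}).

\section{Finite monodromy and the degree $d(A)$}

\subsection{Over a local field}

By a local field we mean a finite extension $k$ of some $\Q_p$. We write $G_k$ for its absolute Galois group and $I_k$ for the inertia subgroup. Let $A$ be an abelian variety of dimension $g$ over $k$, and let $J$ be the set of elements of $I_k$ acting unipotently on the Tate module $T_\ell A$, for a prime $\ell\neq p$. By \cite{sga} exposé IX, 3.5, 3.6, 4.1 and 4.7, this is an open subgroup of $I_k$, normal in $G_k$ and independent of $\ell$, and it has the following properties.
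\begin{itemize}
\item[$(a)$] For $k'/k$ finite, $A_{k'}$ is semi-stable if and only if $I_{k'}\subset J$.
\item[$(b)$] For every odd prime $\ell\neq p$, the kernel of $I_k\to\Aut A[\ell]$ lies in $J$.
\end{itemize}
The finite monodromy group of $A$ is $\Phi_A=I_k/J$. We denote its order by $e(A)$. For $k'/k$ finite, $\Phi_{A_{k'}}$ is the image of $I_{k'}$ in $\Phi_A$, so $e(A_{k'})$ divides $e(A)$.

\begin{lem}\label{tors}
For every odd prime $\ell\neq p$, the order of the image of $I_k$ in $\Aut A[\ell]$ is $e(A)$ times a power of $\ell$. Consequently $e(A)$ depends only on the $G_k$-module $A[105]$, and it is bounded in terms of $g$.
\end{lem}

\begin{proof}
The image of $J$ is unipotent, hence an $\ell$-group. By $(b)$ it has index $e(A)$ in the image of $I_k$. At least two of the primes $3,5,7$ differ from $p$, and $e(A)$ is the greatest common divisor of the two corresponding orders.
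\end{proof}

The next two statements come from \cite{Ph1} (Lemma 2.1, Theorem 2.4 and the last step of Theorem 4.2). Their proofs are condensed forms of the arguments given there.

\begin{lem}\label{local}
The variety $A$ becomes semi-stable over some extension of $k$ of degree $e(A)$. The degree of any finite extension over which it becomes semi-stable is a multiple of $e(A)$.
\end{lem}

\begin{proof}
A lift of Frobenius splits the map $G_k\to G_k/I_k\simeq\widehat{\Z}$, so that $G_k=I_k\rtimes\Gamma$ with $\Gamma$ closed. The closed subgroup $J\Gamma$ has index $e(A)$ and meets $I_k$ in $J$. By $(a)$, its fixed field is the required extension. Conversely, if $I_{k'}\subset J$, then $e(A)$ divides $[I_k:I_{k'}]$, which divides $[k':k]$.
\end{proof}

\subsection{Over a number field}

Let $A$ be an abelian variety over a number field $K$, and let $\Sigma_K$ be the set of finite places of $K$. For $v\in\Sigma_K$ put $e_v(A)=e(A_{K_v})$. This equals $1$ for all but finitely many $v$.

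\begin{prop}\label{global}
We have
\begin{equation}\label{formula}
d(A)=\lcm_{v\in\Sigma_K}e_v(A).
\end{equation}
For every finite set $S\subset\Sigma_K$ there is a finite extension $L/K$ with $d(A_L)=\lcm_{v\in S}e_v(A)$.
\end{prop}

\begin{proof}
Let $T$ be the set of places $v\notin S$ with $e_v(A)>1$, and put $m=\lcm_{v\in T}e_v(A)$. For $v\in S\cup T$ choose a monic separable polynomial $P_v\in K_v[X]$ of degree $m$ as follows. If $v\in S$, let $P_v$ have all its roots in $K_v$. If $v\in T$, let $P_v$ define a field over which $A$ is semi-stable; a suitable unramified extension of the field of Lemma \ref{local} will do. By weak approximation in $K$ and Krasner's lemma, there is a monic $P\in K[X]$ of degree $m$ with
$$K_v[X]/(P)\simeq K_v[X]/(P_v)\qquad\text{for all }v\in S\cup T.$$
Let $L$ be generated over $K$ by a root of $P$. Then $[L:K]\leq m$. For $w\mid v$ we have $e_w(A_L)=e_v(A)$ if $v\in S$, and $e_w(A_L)=1$ otherwise.

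The case $S=\emptyset$ gives the inequality $\leq$ in (\ref{formula}). Conversely, if $A_F$ is semi-stable, then by Lemma \ref{local} each $e_v(A)$ divides $\sum_{w\mid v}[F_w:K_v]=[F:K]$. This proves (\ref{formula}). Applying it to $A_L$, for arbitrary $S$, gives the second assertion.
\end{proof}

\section{Specialisation along a curve}

In this section $K$ is a number field.

\subsection{From total ramification to irreducible fibres}

\begin{lem}\label{eis}
Let $C$ be a smooth projective geometrically connected curve over $K$. Let $s\in K(C)$ be a nonconstant function whose only zero is a $K$-rational point $b_0$. For all but finitely many prime numbers $q$, the fibre $s^{-1}(q)$ consists of a single closed point.
\end{lem}

\begin{proof}
Let $D$ be the degree of $s$ and let $z\in K(C)$ be a uniformiser at $b_0$. The extension $K(C)/K(s)$ has degree $D$ and is totally ramified at $s=0$. Hence $z$ is a root of an Eisenstein polynomial of degree $D$ over $K[s]_{(s)}$ (\cite{Se} chapter I, Proposition 18). Clearing denominators, we get a relation
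$$c_0(s)z^D+s\big(c_1(s)z^{D-1}+\dots+c_D(s)\big)=0$$
with $c_j\in\mathcal{O}_K[X]$ and $c_0(0)c_D(0)\neq 0$.

Discard the finitely many $q$ which ramify in $K$, are not coprime to $c_0(0)c_D(0)$, or are values of $s$ at poles of $z$. For any other $q$, the polynomial
$$c_0(q)Z^D+q\big(c_1(q)Z^{D-1}+\dots+c_D(q)\big)$$
satisfies Eisenstein's criterion at each prime of $K$ above $q$, so it is irreducible over $K$. If $x$ is a closed point of $s^{-1}(q)$, then $z(x)$ is one of its roots, and so $[K(x):K]\geq D$. Since the whole fibre has degree $D$, it has no other point.
\end{proof}

\subsection{Application to an abelian scheme}

\begin{theo}\label{spec}
Let $U$ be a smooth geometrically connected curve over $K$, let $\mA\to U$ be an abelian scheme and let $n,N\geq 1$. Let $b_1,\dots,b_n$ be closed points of $U$, not necessarily distinct, and let $b_0\in U(K)$ be different from all of them. For $1\leq i\leq n$ let $k_i$ be a local field containing $K(b_i)$, and put $B_i=(\mA_{b_i})_{k_i}$. Then there are a closed point $x\in U$ and $K$-embeddings $K(x)\hookrightarrow k_i$ such that, for every $i$,
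$$(\mA_x)_{k_i}[N]\simeq B_i[N]\quad\text{as $G_{k_i}$-modules.}$$
\end{theo}

\begin{proof}
Let $C$ be the smooth projective model of $U$. The curve $C\setminus\{b_0\}$ is affine. The Chinese remainder theorem in its coordinate ring gives a function $f$ with a simple zero at each of $b_1,\dots,b_n$. This function is nonconstant and $b_0$ is its only pole.

Fix $i$. Both $\mA[N]$ and $B_i[N]$ pull back to finite étale group schemes over $U_{k_i}$. The scheme $Y_i$ of isomorphisms between them is finite étale over $U_{k_i}$, and the identity of $B_i[N]$ defines a point $y_i\in Y_i(k_i)$ above $b_i$. The pull-back of $f$ is thus a local parameter at $y_i$. By the inverse function theorem over $k_i$, its values on $Y_i(k_i)$ include a ball $\Delta_i\subset k_i$ centred at $0$. In other words,
\begin{equation}\label{ball}
\text{each }t\in\Delta_i\text{ equals }f(x_i)\text{ for some }x_i\in U(k_i)\text{ with }\mA_{x_i}[N]\simeq B_i[N].
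\end{equation}

Let $m$ be a positive power of the product of the residue characteristics of the $k_i$, high enough to lie in every $\Delta_i$. By Lemma \ref{eis} for $s=m/f$, there is a prime $q\nmid m$ such that $f^{-1}(m/q)$ is a single closed point $x$ of $C$. Since $q$ is a unit in the ring of integers of $k_i$, we have $m/q\in\Delta_i$. Let $x_i$ be given by (\ref{ball}) for $t=m/q$. The image of $x_i$ in $C$ can only be $x$. Hence $x\in U$, and $x_i$ is a $K$-embedding $K(x)\hookrightarrow k_i$ for which $(\mA_x)_{k_i}=\mA_{x_i}$.
\end{proof}

\section{Abelian varieties with prescribed $d(A)$}

Fix a number field $K$ and $g\geq 1$. Let $H$ be Mumford's moduli scheme over $K$ of principally polarised abelian varieties of dimension $g$ with a linear rigidification (\cite{GIT} Proposition 7.3). It is quasi-projective and carries a universal principally polarised abelian scheme. A rigidification is a choice of projective coordinates on a canonical linear system. Every principally polarised abelian variety of dimension $g$ over a field $F\supset K$ is therefore the fibre at some point of $H(F)$.

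The scheme $H$ is a $\mathrm{PGL}_{6^g}$-torsor over the moduli stack of principally polarised abelian varieties. That stack is smooth and geometrically connected: over $\mathbf{C}$ it is the quotient of the Siegel half-space by $\mathrm{Sp}_{2g}(\Z)$ (see \cite{FC} chapter I). So $H$ is smooth and geometrically connected. Finally $H(K)$ is infinite, since it is nonempty (take a power of an elliptic curve) and $\mathrm{PGL}_{6^g}(K)$ acts on it with finite stabilisers.

We pass from $H$ to a curve by a standard lemma (compare \cite{KA}).

\begin{lem}\label{curve}
Let $X$ be a smooth geometrically connected quasi-projective variety of positive dimension over $K$. Any finite set $Z$ of closed points of $X$ lies on a smooth geometrically connected curve $U\subset X$.
\end{lem}

\begin{proof}
Assume $\dim X\geq 2$ and embed $X$ in a projective space. The forms of a fixed large degree which vanish on $Z$ generate the ideal sheaf of $Z$ and define an immersion of $X\setminus Z$. Let $X'$ be the divisor cut out by a general such form with coefficients in $K$. By the first property, $X'$ is smooth along $Z$. By the second and Bertini's theorem (\cite{Jo} Théorème 6.3), $X'\setminus Z$ is smooth and geometrically irreducible. It is dense in $X'$, whose components have positive dimension. We conclude by induction on the dimension.
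\end{proof}

\begin{prop}\label{glue}
For $1\leq i\leq n$, let $B_i$ be a principally polarised abelian variety of dimension $g$ over a finite extension $K_i$ of $K$, and let $v_i\in\Sigma_{K_i}$. There are a finite extension $F/K$, a principally polarised abelian variety $A$ of dimension $g$ over $F$ and places $w_i\in\Sigma_F$ such that $e_{v_i}(B_i)$ divides $e_{w_i}(A)$, with equality if $K_i=K$.
\end{prop}

\begin{proof}
Choose a point of $H(K_i)$ with fibre $B_i$ and let $b_i$ be the underlying closed point. Choose $b_0\in H(K)$ different from these, and a curve $U$ through $b_0,\dots,b_n$ as in Lemma \ref{curve}. Apply Theorem \ref{spec} to the universal abelian scheme over $U$, with $k_i=(K_i)_{v_i}$ and $N=105$. Put $F=K(x)$ and $A=\mA_x$, and let $w_i$ be the place induced by $F\hookrightarrow k_i$. By Lemma \ref{tors} we have $e_{v_i}(B_i)=e(A_{k_i})$. This divides $e_{w_i}(A)$ because $F_{w_i}\subset k_i$. If $K_i=K$, then $K$ is dense in $k_i$, so $F_{w_i}=k_i$ and equality holds.
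\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{tors}, the integers $e_v(B)$ take finitely many values as $v$ runs through $\Sigma_K$ and $B$ through the principally polarised abelian varieties of dimension $g$ over $K$. Choose pairs $(B_i,v_i)$, $1\leq i\leq n$, giving all these values. By (\ref{formula}),
$$d_g(K)=\lcm_{1\leq i\leq n}e_{v_i}(B_i).$$
Proposition \ref{glue} provides $A$ over $F$ and places $w_i$ with $e_{w_i}(A)=e_{v_i}(B_i)$. Proposition \ref{global} with $S=\{w_1,\dots,w_n\}$ then gives a finite extension $L/F$ such that $d(A_L)=d_g(K)$.
\end{proof}

\begin{rem}
The places $v_i$ need not be distinct. Since $f$ sends all the $b_i$ to $0$, the conditions imposed on $t$ at a repeated place are automatically compatible.
\end{rem}

The rest of the paper concerns only Corollary \ref{maincor}, for which we need one example for each prime. For odd $p$ the construction is that of \cite{Ph2}, where the use of free pro-$p$ groups is credited to Tamagawa. No Grunwald problem arises here, because the base field may depend on $p$. For $p=2$ the relevant group $Q_8\wr\mathfrak{S}_g$ is also pointed out in \cite{Ph2}. We realise its Sylow subgroup by Weil restriction.

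\begin{lem}\label{examples}
For every prime $p$ there are a finite extension $F/K$, a principally polarised abelian variety $B$ of dimension $g$ over $F$ and a place $v\in\Sigma_F$ with $e_v(B)=p^{r(g,p)}$.
\end{lem}

\begin{proof}
Let $P$ be a finite $p$-group and $F_0$ a number field. A wild inertia subgroup $W\subset G_{F_0}$ above $p$ is a free pro-$p$ group of infinite rank (\cite{NSW} Proposition 7.5.1), so it surjects onto $P$. If $V$ is a small enough open normal subgroup of $G_{F_0}$, this surjection extends to $WV$, trivially on $V$. We thus get a finite extension $F/F_0$ and a continuous homomorphism $\rho\colon G_F\to P$ which is surjective on an inertia group at some $v\mid p$. By Lemma \ref{tors}, it is enough to choose $F_0\supset K$ and $P$ of order $p^{r(g,p)}$, and to find $B$ over $F$ such that $G_F$ acts on $B[\ell]$ with kernel $\Ker\rho$ for some odd prime $\ell\neq p$.

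Suppose $p$ is odd. Fix such an $\ell$ and put $n=\lfloor 2g/(p-1)\rfloor$. Let $B_0$ be the product of $n$ copies of the Jacobian of $y^2=x^p+1$ and of $g-n(p-1)/2$ elliptic curves. Over $F_0=K(\mu_p,B_0[\ell])$, the group $\mu_p\wr\mathfrak{S}_n$ acts faithfully on $B_0$ and preserves the product polarisation. It acts faithfully on $B_0[\ell]$ too, since the kernel of $\mathrm{GL}_{2g}(\Z_\ell)\to\mathrm{GL}_{2g}(\F_\ell)$ is torsion-free. Let $P$ be a Sylow $p$-subgroup, which has order $p^{r(g,p)}$ by Legendre's formula. Take for $B$ the twist of $(B_0)_F$ by $\rho$.

Suppose $p=2$. Take $\ell=3$ and $F_0=K(\mu_3)$. View the quaternion group $Q_8$ inside $\mathrm{SL}_2(\F_3)$ and let $P$ be a Sylow $2$-subgroup of $Q_8\wr\mathfrak{S}_g$. Its order is the $2$-part of $8^g\,g!$, namely $2^{r(g,2)}$. It acts faithfully on $(\F_3^2)^g$ and permutes the $g$ planes. Grouping the planes into orbits, we get an isomorphism of $G_F$-modules
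$$(\F_3^2)^g\simeq\bigoplus_j\operatorname{Ind}_{G_{F_j}}^{G_F}\rho_j,\qquad \rho_j\colon G_{F_j}\to \mathrm{SL}_2(\F_3),\qquad\sum_j[F_j:F]=g.$$
It is classical that $\rho_j$ is the $3$-torsion of an elliptic curve $E_j$ over $F_j$ (compare \cite{Ru}). Indeed, such curves are parametrised by the twist of the modular curve $X(3)$ by $\rho_j$. This twist has genus $0$ and its Hodge bundle has degree $1$, so it is a projective line and has non-cuspidal rational points. The product of Weil restrictions $B=\prod_j\operatorname{Res}_{F_j/F}E_j$ is principally polarised of dimension $g$, and $B[3]$ is the module displayed above.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
Silverberg and Zarhin (\cite{SZ} Corollary 6.3) proved that $e_v(A)$ divides $M(2g)$ for every abelian variety $A$ of dimension $g$. By (\ref{formula}), so does $d(A)$. Apply Proposition \ref{glue} to the varieties of Lemma \ref{examples} for $p\leq 2g+1$. We obtain a principally polarised $A$ over a finite extension $F$ of $K$ with $d(A)=M(2g)$. In particular $d_g=M(2g)$.

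Now let $\delta$ divide $M(2g)$, and let $v$ be a place with $e_v(A)>1$. Every open subgroup of $I_{F_v}$ is the inertia group of a finite extension of $F_v$. So each subgroup $\Psi\subset\Phi_{A_{F_v}}$ is the finite monodromy group of $A$ over some such extension. Choose one extension for each $\Psi$ of order dividing $\delta$, and let $R_v$ be their product. After replacing the étale algebras $R_v$ by powers, we may assume that they all have the same degree. Approximate polynomials defining them as in the proof of Proposition \ref{global}, together with an irreducible polynomial at one further place. This gives a field $L$ with $L\otimes_F F_v\simeq R_v$ for all these $v$. By (\ref{formula}), $d(A_L)$ is the lowest common multiple of the orders of the chosen groups $\Psi$. Every prime power dividing $\delta$ divides some $e_v(A)$, so by Sylow's theorem it is one of these orders. Hence $d(A_L)=\delta$.
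\end{proof}

\end{document}
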